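\documentclass[aps,prd,twocolumn,floatfix,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,slashed,booktabs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\erfc}{\mathrm{erfc}}

\begin{document}

\title{A self-scattering sum rule closes the effective-theory window\\ for thermal anapole dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thermal anapole dark matter heavier than about $200\,$GeV has survived direct detection, collider searches and stellar capture bounds. We derive a sum rule that bounds its annihilation rate by the product of the oblique parameter $Y$ and an integral over its own $J=1$ self-scattering. The sum rule holds for any dark sector coupled through hypercharge, weakly or strongly interacting, and its constant is optimal. If the self-scattering stays within the range of a perturbatively unitary contact interaction up to five times the dark matter mass, then avoiding overabundance requires $Y\geq1.0\times10^{-3}$, whatever the dynamics at higher energies. LEP gives $Y<4\times10^{-4}$. Under this condition the heavy thermal window is excluded, including the $300\,$GeV candidate recently proposed for the LUX-ZEPLIN high-energy event. The bound is stronger for self-conjugate dark matter of any higher spin. A heavy thermal anapole relic therefore needs new states or strong self-interactions close to its annihilation threshold.
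\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Neutral dark matter (DM) can couple to the Standard Model (SM) through electromagnetic form factors. For a Majorana fermion the only such coupling is the anapole~\cite{Zeldovich,Pospelov,Ho}. Bose, Chowdhury, Mondal and Ray~\cite{Bose} combined direct detection with solar neutrino data and found that thermal dipolar DM is disfavoured. A window remained for the anapole, which they proposed to test through future observations of cold neutron stars.

That window is still open. In the gauge-invariant hypercharge formulation~\cite{Arina}, direct detection reaches the relic line up to about $150\,$GeV and monojet searches up to about $200\,$GeV~\cite{Ibarra,Adams}. Allowed regions also exist for higher spins~\cite{Choi}. Bera, Maharana and Mondal~\cite{Bera} have recently found that a thermal anapole relic near $300\,$GeV fits the $248\,$keV recoil reported by LUX-ZEPLIN (LZ)~\cite{LZ}. Specific perturbative completions face stronger constraints than the operator itself~\cite{Kahlhoefer,Adams}. Those analyses do not cover a strongly interacting dark sector, which is the origin suggested in Ref.~\cite{Bera}. The existing limit from the DM loop in the vacuum polarisation, $3.2\times10^{-5}\,{\rm GeV}^{-2}$~\cite{Chu,Adams}, lies far above the relic line at these masses.

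In this article we constrain the window without choosing a completion. We show that the annihilation amplitude at threshold is bounded by the geometric mean of two quantities. One is the oblique parameter $Y$~\cite{Barbieri}, and the other is a dispersive integral over DM self-scattering. The relic density fixes the amplitude, LEP limits $Y$, and the validity of the effective field theory (EFT) limits the self-scattering. These three requirements are incompatible, and the DM mass drops out of the comparison. No halo, nuclear or stellar input is needed.

The tools have a long history. Schwarz inequalities between vertex functions and propagators go back to Refs.~\cite{Drell,Okubo}, and the positivity of $Y$ is known~\cite{Cacciapaglia,McCullough}. Watson's theorem has been used to relate the Sommerfeld enhancement of DM to its self-scattering~\cite{Kamada}. What we add is an absolute bound on the annihilation rate in terms of self-scattering, its extension to the thermal average and to all spins, and the resulting exclusion.

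Section~\ref{sec:anapole} treats spin $\frac12$. There we obtain the relic condition, recall the LEP constraint, derive the sum rule and present the results. Section~\ref{sec:spin} repeats the analysis for higher spins, and section~\ref{sec:conclusion} contains our conclusions. The thermal average is bounded in appendix~\ref{app:thermal}, and the kinematics for arbitrary spin are given in appendix~\ref{app:kin}.

\section{Anapole dark matter}
\label{sec:anapole}

A Majorana fermion $\chi$ of mass $m$ couples to the hypercharge field through
\begin{equation}
\mathcal L=\frac{F(0)}{2}\,\bar\chi\gamma^\mu\gamma_5\chi\,\partial^\nu B_{\mu\nu}.
\end{equation}
This is the gauge-invariant form of the photon operator of Ref.~\cite{Bose}, and it is the form used in Refs.~\cite{Arina,Ibarra,Choi,Adams,Bera}. In the full theory the vertex is $F(q^2)(q^2\gamma^\mu-q^\mu\slashed q)\gamma_5$, where $F$ includes the dark-sector corrections to the attached $B$ propagator. We do not assume that $F$ is constant. For a pair of invariant mass $\sqrt s$ we write
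\begin{equation}
u=\frac{s}{4m^2}-1,\qquad \beta^2=1-\frac{4m^2}{s}=\frac{u}{1+u}.
\end{equation}

We work under three assumptions.
\begin{enumerate}
\item[(i)] The dark sector is a unitary local field theory that couples to the SM only through $B_\mu$. Its internal dynamics are kept to all orders. Rescattering through SM states, which is of higher order in the hypercharge coupling $g'$, is neglected.
\item[(ii)] The only dark state with $J=1$ below $\sqrt s=\sqrt6\,m$, that is for $u<\frac12$, is the $\chi\chi$ pair.
\item[(iii)] The usual analytic properties hold. The $B$ propagator has an unsubtracted K\"all\'en--Lehmann representation. The function $F(s)$ is real analytic and polynomially bounded in the plane cut along $s\geq4m^2$, and it is bounded near threshold.
\end{enumerate}

\subsection{Relic Density}

Annihilation proceeds through an $s$-channel $B$ boson. Neglecting the masses of the SM fermions and of the Higgs doublet in the final state, the cross-section is
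\begin{equation}
\label{eq:sigma}
\sigma=P\,s\beta\,|F(s)|^2,\qquad
P=\frac{g'^2}{24\pi}\Big(10+\frac14\Big)\simeq0.0177 .
\end{equation}
Here $10$ is the sum of the squared hypercharges of the Weyl fermions, $\frac14$ comes from the Higgs doublet, and $g'^2\simeq0.13$. This agrees with the massless limit of Eqs.~(17)--(19) of Ref.~\cite{Bera}.

In the standard non-relativistic treatment of freeze-out~\cite{Gondolo}, with $x=m/T$,
\begin{equation}
\Omega h^2=\frac{1.04\times10^9\,{\rm GeV}^{-1}}{\sqrt{g_*}\,M_{\rm Pl}\,I},\qquad
I=\int_{x_f}^\infty\frac{\langle\sigma v\rangle}{x^2}dx,
\end{equation}
where $\langle\sigma v\rangle=2\pi^{-1/2}x^{3/2}\int\sigma v\,\sqrt u\,e^{-xu}du$. Inserting $\sigma v=8Pm^2u|F|^2$ and integrating over $x$ gives
\begin{equation}
I=\frac{6Pm^2\bar F^2}{x_f^2},\qquad
\bar F^2=\int_0^\infty K(u)\,|F|^2\,du ,
\end{equation}
with the normalised weight
\begin{equation}
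\label{eq:K}
K(u)=\tfrac83\,x_f^2\,u\;\erfc\sqrt{x_fu}.
\end{equation}
For $x_f=24$ and $g_*=86$, the observed value $\Omega h^2=0.12$~\cite{Planck} corresponds to $m\bar F=6.4\times10^{-4}\,{\rm GeV}^{-1}$. The mass enters only through $x_f/g_*^{1/4}$, which rises by a few percent between $150\,$GeV and a few TeV. Over this range $x_f\geq23$.

As a check, Ref.~\cite{Bera} solves the Boltzmann equation numerically with all masses retained. At $m=215$, $300$ and $422\,$GeV it finds $F/2=1.48$, $1.05$ and $0.76$ in units of $10^{-6}\,{\rm GeV}^{-2}$. These values give $mF=(6.3\text{--}6.4)\times10^{-4}\,{\rm GeV}^{-1}$. We adopt the smallest value, so that $\Omega h^2\leq0.12$ requires
\begin{equation}
\label{eq:relic}
m\bar F\geq6.3\times10^{-4}\,{\rm GeV}^{-1}.
\end{equation}
This inequality also covers the case in which $\chi$ is only part of the DM.

\subsection{Electroweak Precision}

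The transverse $B$ propagator is
\begin{equation}
D(q^2)=\frac1{q^2}+\int_{4m^2}^\infty\frac{\rho(s)\,ds}{q^2-s},\qquad\rho\geq0 .
\end{equation}
At low momentum it equals $1/q^2-Y/m_W^2$, which defines $Y$~\cite{Barbieri}. Hence~\cite{Cacciapaglia,McCullough}
\begin{equation}
\label{eq:Y}
\frac{Y}{m_W^2}=\int_{4m^2}^\infty\frac{\rho}{s}\,ds=\int_0^\infty\frac{\rho\,du}{1+u}.
\end{equation}
By assumption (i), no other oblique parameter is generated at this order.

The LEP fit of Ref.~\cite{Falkowski}, marginalised over $\hat S$ and $\hat T$, gives (see Table~II of Ref.~\cite{Farina})
\begin{equation}
\label{eq:LEP}
-17\times10^{-4}<Y<4\times10^{-4}\qquad(95\%\ {\rm CL}).
\end{equation}
The central value is negative, which flatters the upper limit. We therefore also quote a more cautious limit. Reading Eq.~\eqref{eq:LEP} as a Gaussian, $Y=(-6.5\pm5.4)\times10^{-4}$, and using a flat prior on $Y\geq0$, we obtain
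\begin{equation}
\label{eq:LEPc}
Y<7.1\times10^{-4}\qquad(95\%\ \text{credibility}).
\end{equation}

\subsection{Self-Scattering Sum Rule}
\label{subsec:sumrule}

Consider the dark states of invariant mass $\sqrt s$ with $J=1$ and fixed $J_z$. Acting on the vacuum, $B_\mu$ creates a vector $|B\rangle$ in this space, with $\langle B|B\rangle=\rho(s)$. Two identical spin-$\frac12$ particles have a single $J=1$ wave, ${}^3P_1$. Let $|{\rm in}\rangle$ and $|{\rm out}\rangle$ be its unit-normalised scattering states. Their overlaps with $|B\rangle$ are the two boundary values of the form factor,
\begin{equation}
\begin{gathered}
\langle{\rm out}|B\rangle=N F(s+i0),\qquad
\langle{\rm in}|B\rangle=N F(s-i0),\\
N^2=\frac{s\beta^3}{24\pi^2}.
\end{gathered}
\end{equation}
Here $N^2$ is the transverse spectral density of the free current $\frac12\bar\chi\gamma^\mu\gamma_5\chi$. The pair contributes at most the whole spectral density, so
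\begin{equation}
\label{eq:ineq1}
N^2|F|^2\leq\rho .
\end{equation}
By assumption (ii), equality holds for $u<\frac12$.

The self-scattering partial wave $a(s)$ is defined by $\langle{\rm out}|{\rm in}\rangle=1+2ia$. Unitarity gives $0\leq\im a\leq1$. By the optical theorem, $\im a$ measures the total $\chi\chi$ cross-section in this wave, including all inelastic dark channels. The distance between the two scattering states is
\begin{equation}
\big\|\,|{\rm out}\rangle-|{\rm in}\rangle\big\|^2=2-2\,{\rm Re}(1+2ia)=4\,\im a .
\end{equation}
The overlap of their difference with $|B\rangle$ is $2iN\,\im F$. The Schwarz inequality therefore gives, at every energy,
\begin{equation}
\label{eq:ineq2}
N^2(\im F)^2\leq\rho\;\im a .
\end{equation}

Next we show that $F$ obeys an unsubtracted dispersion relation. Equations~\eqref{eq:Y} and \eqref{eq:ineq1}, with boundedness at threshold, imply that $F$ is square integrable along the cut. The Cauchy integral of $\im F$ then exists and also has square-integrable boundary values. The difference between $F$ and this integral is entire and polynomially bounded, so it is a polynomial. A polynomial that is square integrable on the cut vanishes. Regarding $F$ as a function of $u$, we conclude that
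\begin{equation}
\label{eq:disp}
F=\frac1\pi\int_0^\infty\frac{\im F(u')}{u'-u-i0}\,du' .
\end{equation}

At threshold, Eqs.~\eqref{eq:ineq2} and \eqref{eq:disp} give
\begin{equation}
m\,|F|_{s=4m^2}\leq\sqrt6\int_0^\infty\sqrt{\frac{\rho}{1+u}}\;\sqrt{\frac{\im a}{\beta^3u^2}}\;du .
\end{equation}
A second application of the Schwarz inequality, together with Eq.~\eqref{eq:Y}, yields the sum rule
\begin{equation}
\label{eq:sumrule}
\boxed{\;m^2|F|^2_{s=4m^2}\leq\frac{6Y}{m_W^2}\,\Sigma\;}
\end{equation}
where
\begin{equation}
\label{eq:Sigma}
\Sigma=\int_0^\infty\frac{\im a}{\beta^3u^2}\,du=2\int_0^1\frac{\im a}{\beta^6}\,d\beta .
\end{equation}
The integral converges for an ordinary $p$ wave, which has $\im a\propto\beta^6$ at threshold. The left-hand side of Eq.~\eqref{eq:sumrule} has the same form as the combination fixed by the relic density. This is why the DM mass drops out.

The constant $6$ is optimal. Consider a narrow vector $V$ of mass $M_V>2m$, coupled to $\frac g2\bar\chi\gamma^\mu\gamma_5\chi$. Let kinetic mixing couple it to the hypercharge current with strength $\eta g'$. At leading order,
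\begin{equation}
\begin{gathered}
|F|=\frac{g\eta}{|M_V^2-s|},\qquad Y=\frac{\eta^2m_W^2}{M_V^2},\\
\im a=\pi M_V\Gamma\,\delta(s-M_V^2),\qquad\Gamma=\frac{g^2M_V\beta^3}{24\pi}.
\end{gathered}
\end{equation}
It follows that
\begin{equation}
\label{eq:SigmaV}
\Sigma=\frac{g^2m^2M_V^2}{6\,(M_V^2-4m^2)^2},
\end{equation}
and Eq.~\eqref{eq:sumrule} becomes an equality. This also checks the normalisations above.

\subsection{Results}
\label{subsec:results}

Freeze-out samples energies slightly above threshold. In appendix~\ref{app:thermal} we prove bounds of the form
\begin{equation}
\label{eq:thermal}
m^2\bar F^2\leq\frac{6Y}{m_W^2}\,\bar\Sigma ,
\end{equation}
with $\bar\Sigma$ given below. Combining this with Eq.~\eqref{eq:relic}, a relic that is not overabundant must have
\begin{equation}
\label{eq:Ymin}
Y\geq Y_{\min}=\frac{4.27\times10^{-4}}{\bar\Sigma}.
\end{equation}

\subsubsection{Arbitrary Completions}

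We first state what we mean by an EFT that is valid up to $\sqrt s=M$. A Majorana fermion has a single dimension-six self-interaction, whose ${}^3P_1$ amplitude is proportional to $s\beta^3$. The largest such amplitude that respects $|a|\leq\frac12$ up to $M$ is $|a|=s\beta^3/(2M^2\beta_M^3)$, where $\beta_M$ is the velocity at $s=M^2$. For elastic scattering $\im a=|a|^2$. We require only that the true self-scattering does not exceed this maximal one. With $U=M^2/4m^2-1$, the condition is
\begin{equation}
\label{eq:env}
\begin{gathered}
\im a\leq A(u)\equiv
\begin{cases}
\kappa\,u^3/(1+u), & u<U,\\
1, & u\geq U,
\end{cases}\\
\kappa=\frac{1+U}{4U^3}.
\end{gathered}
\end{equation}
Above $M$ this is no restriction at all, and the dark sector may be as strongly coupled as unitarity allows.

For $u<U$ the integrand of Eq.~\eqref{eq:Sigma} is at most $\kappa\sqrt{(1+u)/u}$. Therefore $\Sigma\leq\Sigma_*$, where
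\begin{equation}
\label{eq:Sigmastar}
\begin{split}
\Sigma_*={}&\kappa\Big[\sqrt{U(1+U)}+{\rm arsinh}\sqrt U\Big]\\
&+\tfrac25\big(\beta_M^{-5}-1\big).
\end{split}
\end{equation}
For $M\geq4m$, appendix~\ref{app:thermal} establishes Eq.~\eqref{eq:thermal} with
\begin{equation}
\label{eq:Sigmabar}
\bar\Sigma=\big(\sqrt{\Sigma_*}+\sqrt\kappa\,\big)^2 .
\end{equation}

Table~\ref{tab:results} lists the resulting bounds. The required $Y$ passes the LEP limit~\eqref{eq:LEP} at $M\simeq4m$, and the cautious limit~\eqref{eq:LEPc} at $M\simeq4.5m$. For $M\geq5m$, which is $2.5$ times the annihilation threshold, we obtain our main result,
\begin{equation}
\label{eq:main}
\Omega h^2\leq0.12\quad\Longrightarrow\quad Y\geq1.0\times10^{-3}.
\end{equation}
This is excluded by both limits.

\begin{table}[t]
\centering
\begin{tabular}{ccccc}
\toprule
$M/m$ & $\kappa$ & $\Sigma_*$ & $\bar\Sigma$ & $10^4\,Y_{\min}$\\
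\midrule
4   & 0.0370 & 0.598 & 0.933 & 4.5\\
4.5 & 0.0189 & 0.406 & 0.600 & 7.1\\
5   & 0.0108 & 0.297 & 0.421 & 10.1\\
6   & 0.0044 & 0.182 & 0.243 & 17.5\\
\bottomrule
\end{tabular}
\caption{Lower bound on $Y$ for a thermal spin-$\frac12$ anapole relic whose self-scattering obeys Eq.~\eqref{eq:env}. In the same units, the limits~\eqref{eq:LEP} and \eqref{eq:LEPc} are $4$ and $7.1$.}
\label{tab:results}
\end{table}

\subsubsection{Weakly Coupled Completions}

At leading order in a weakly coupled theory, the absorptive parts begin at the masses of the new states, and a smaller gap suffices. If they begin at $\sqrt s\geq3m$, appendix~\ref{app:thermal} gives
\begin{equation}
\label{eq:gap}
\bar\Sigma=1.18\,\Sigma+2\times10^{-4}.
\end{equation}

For any number of vectors heavier than $3m$, Eq.~\eqref{eq:SigmaV} gives $\Sigma\leq0.754\,\alpha_D$, where $\alpha_D=\sum_ig_i^2/4\pi$. Thus $Y_{\min}\simeq4.8\times10^{-4}/\alpha_D$, which exceeds Eq.~\eqref{eq:LEP} for all $\alpha_D\leq1$.

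For an anapole generated by loops of charged particles with pair thresholds above $3m$, $\im a$ is the sum of the squared Born amplitudes into those pairs. Perturbative unitarity bounds this sum by $\frac14$. Then $\Sigma\leq0.335$, and again $Y\geq1.0\times10^{-3}$.

\subsubsection{Mass Range and Accuracy}

It is useful to compare with unitarity alone. For constant $F$, the $J=1$ amplitude into SM states has squared modulus $PF^2s^2\beta^3/24\pi$. Requiring this to stay below $\frac14$ up to $\sqrt s=5m$ restricts the relic line to $m\lesssim2.3\,$TeV. The range from the direct detection limit at $150\,$GeV up to this mass is the one that Eq.~\eqref{eq:main} now excludes. It contains the interval $215$--$422\,$GeV favoured by the LZ event~\cite{Bera}. In particular, a thermal anapole relic at $300\,$GeV requires new dark states, or self-scattering in excess of Eq.~\eqref{eq:env}, below $1.5\,$TeV.

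The inequalities~\eqref{eq:sumrule} and \eqref{eq:thermal} are exact under the stated assumptions. Their comparison with data involves three standard approximations.
\begin{itemize}
\item The freeze-out value of $m^2\bar F^2$ is accurate to roughly $10\%$.
\item The LEP fit treats $Y$ as a contact term. At timelike momentum the true effect is $\int\rho\,ds/(s-q^2)$, which is larger than Eq.~\eqref{eq:Y}. It is smaller only in $t$-channel Bhabha scattering. Since $\Sigma_*$ is dominated by $s\gtrsim M^2$, the expected change is of order $(209\,{\rm GeV}/M)^2\lesssim10\%$.
\item SM rescattering is of relative order $P(1+sY/m_W^2)$. For $Y=4\times10^{-4}$ this is $2\%$ at $1\,$TeV, and it stays below $20\%$ up to $\sqrt s=5\times2.3\,$TeV.
\end{itemize}
The first row of Table~\ref{tab:results} should therefore be read as the onset of the exclusion. Equation~\eqref{eq:main} exceeds the published limit by a factor of $2.5$ and the cautious limit by a factor of $1.4$.

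\section{Higher-spin dark matter}
\label{sec:spin}

A self-conjugate particle of any spin $j>0$ couples to a single $B$ only through anapole-type vertices~\cite{Boudjema,Choi}. For an identical pair, the orbital angular momentum $L$ and the total spin $S$ have an even sum. The condition $J=1$ then forces $L=S$, which leaves $2j$ waves with $L=1,\dots,2j$. There is no $s$ wave for any spin.

Appendix~\ref{app:kin} shows that each wave has an analytic form factor $F_L$, which contributes to $\rho$ the amount
\begin{equation}
\label{eq:rhoL}
N^2\,u^{L-1}(1+u)^{n_L}|F_L|^2,\qquad n_L\in\{0,1\}.
\end{equation}
We impose assumptions (i)--(iii) on each $F_L$, except that reality is not needed. The annihilation rate is proportional to the sum of the contributions~\eqref{eq:rhoL}, divided by the number of initial spin states. Equation~\eqref{eq:sigma} becomes
\begin{equation}
\sigma=\frac{4Ps\beta}{(2j+1)^2}\sum_Lu^{L-1}(1+u)^{n_L}|F_L|^2 .
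\end{equation}
We define $\bar F^2$ as the average of this sum with the weight $K$. The right-hand side of Eq.~\eqref{eq:relic} is then multiplied by $(2j+1)/2$. We ignore the small increase of $x_f$ with $j$, which would strengthen the bound.

The counterpart of Eq.~\eqref{eq:env} is
\begin{equation}
\label{eq:envL}
\im a_L\leq(u/U)^{L-1}A(u).
\end{equation}
Its threshold behaviour, $u^{L+2}$, allows each wave to mix with the $p$ wave. The argument of section~\ref{subsec:sumrule} applies to each wave separately. For $M\geq4m$, appendix~\ref{app:thermal} gives
\begin{equation}
\label{eq:Sigmabarj}
\bar\Sigma=\big(1.08\sqrt{\Sigma_*}+1.65\sqrt\kappa\,\big)^2+10^{-6},
\end{equation}
independently of $j$. Hence $\Omega h^2\leq0.12$ requires
\begin{equation}
Y\geq\frac{(2j+1)^2}{4}\times
\begin{cases}
3.2\times10^{-4}, & M\geq4m,\\
7.3\times10^{-4}, & M\geq5m .
\end{cases}
\end{equation}
Already for $M=4m$, the bounds for $j=1$, $\frac32$ and $2$ are $7.2\times10^{-4}$, $1.2\times10^{-3}$ and $2.0\times10^{-3}$. Under Eq.~\eqref{eq:envL}, this removes the heavy regions left open in Ref.~\cite{Choi}, and those of all higher spins.

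\section{Conclusions}
\label{sec:conclusion}

We have shown that self-conjugate DM can annihilate efficiently through hypercharge only if the dark sector either distorts the hypercharge propagator or scatters strongly in the $J=1$ wave. Equation~\eqref{eq:sumrule} quantifies this with an optimal constant. If the EFT holds up to $5m$ in the sense of Eq.~\eqref{eq:env}, LEP data exclude thermal anapole DM of every spin at the masses above the reach of direct detection. Within that regime, the window identified in Ref.~\cite{Bose} is closed by existing data, for weakly and strongly coupled completions alike.

The exclusion is conditional, and some condition of this kind is unavoidable. Equation~\eqref{eq:SigmaV} shows that $\Sigma$ becomes large for a resonance near $2m$. Such resonances are not excluded, and neither is strong dynamics below about $4m$. In both cases the contact operator is not a reliable basis for the relic calculation. Our argument also does not address the $Z$ pole, non-standard cosmologies, or dark sectors with other couplings to the SM, such as those needed for a photon-only anapole. Neutron star heating remains of interest for these cases. For multi-TeV dark sectors, high-mass Drell--Yan data~\cite{Farina,CMS} can replace LEP in Eq.~\eqref{eq:Ymin} and narrow the remaining room.

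\appendix

\section{Bounds on the Thermal Average}
\label{app:thermal}

We use the dimensionless functions of $u$
\begin{equation}
f=\frac{m\,m_WF}{\sqrt{6Y}},\qquad h=\im f,\qquad r=\frac{\pi^2m_W^2\,\rho}{(1+u)Y},
\end{equation}
and write $f_0$ for the threshold value of $f$. Equations~\eqref{eq:Y}, \eqref{eq:ineq1}, \eqref{eq:ineq2} and \eqref{eq:sumrule} become
\begin{equation}
\label{eq:A2}
\begin{gathered}
\int_0^\infty r\,du=\pi^2,\qquad\beta^3|f|^2\leq r,\\
\beta^3h^2\leq r\,\im a,\qquad|f_0|^2\leq\Sigma .
\end{gathered}
\end{equation}
The statement to be proved, Eq.~\eqref{eq:thermal}, reads $\int K|f|^2du\leq\bar\Sigma$.

The moments of the weight are $\int K\,du=1$, $\int uK\,du=5/(3x_f)$ and $\int u^2K\,du=35/(8x_f^2)$. From $\erfc\sqrt t\leq e^{-t}/\sqrt{\pi t}$ and $x_f\geq23$ we also have
\begin{equation}
\label{eq:gamma}
\begin{split}
\gamma_1\equiv\sup u^{5/2}K&\leq\frac{8\cdot27e^{-3}}{3\sqrt\pi\,x_f^{3/2}}<0.0184,\\
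\gamma_2\equiv\sup u^{7/2}K&\leq\frac{8\cdot256e^{-4}}{3\sqrt\pi\,x_f^{5/2}}<0.0028 .
\end{split}
\end{equation}
By Eq.~\eqref{eq:A2}, the region $u>u_c$ contributes at most $\pi^2\sup_{u>u_c}K/\beta^3$ to the average. This is below $2\times10^{-4}$ for $u_c=\frac34$, and below $10^{-6}$ for $u_c=1$.

\subsection{Spin $\frac12$}

Assume Eq.~\eqref{eq:env} with $U\geq3$, so that $\kappa\leq\frac1{27}$ and $\Sigma_*<0.6$. Define
\begin{equation}
Q=\int_0^\infty\frac{A\,r}{\beta^3u^{5/2}}\,du\;\geq\int_0^\infty\frac{h^2}{u^{5/2}}\,du .
\end{equation}
This is finite, because $r=\beta^3|f|^2$ near threshold and $f$ is bounded there.

Set $u=k^2$, which maps the upper half of the $k$ plane onto the cut plane. Equation~\eqref{eq:disp} gives
\begin{equation}
\begin{gathered}
\frac{f-f_0}{k^2}=\frac1\pi\int_{-\infty}^\infty\frac{\varphi(k')\,dk'}{k'-k-i0},\\
\varphi(k)={\rm sgn}(k)\,\frac{h(k^2)}{k^2}.
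\end{gathered}
\end{equation}
The right-hand side equals $H\varphi+i\varphi$, where $H$ is the Hilbert transform. This transform preserves the $L^2$ norm and maps the odd function $\varphi$ to an even one. The two terms therefore have equal norms on $k>0$. Since $\varphi$ is real,
\begin{equation}
\label{eq:Hilbert}
\int_0^\infty\frac{|f-f_0|^2}{u^{5/2}}\,du=2\int_0^\infty\frac{h^2}{u^{5/2}}\,du\leq2Q .
\end{equation}
If the discontinuity is complex, the triangle inequality gives the same bound with $2$ replaced by $4$.

We now bound $Q$. For $\frac12\leq u<U$ we have $A/(\beta^3u^{5/2})=\kappa\sqrt{1+u}/u\leq\sqrt6\,\kappa$. For $u\geq U$ the same ratio is at most $4\kappa\sqrt{1+U}/U\leq\frac83\kappa$. The region $u\geq\frac12$ thus contributes at most $\frac83\pi^2\kappa$.

For $u<\frac12$ we use $r=\beta^3|f|^2$ and $|f|^2\leq2|f_0|^2+2|f-f_0|^2$. In this region $A\leq\kappa/12$ and $\int_0^{1/2}Au^{-5/2}du\leq\kappa/4$. With Eq.~\eqref{eq:Hilbert} we obtain
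\begin{equation}
\label{eq:Q}
Q\leq\tfrac83\pi^2\kappa+\tfrac12\kappa\Sigma_*+\tfrac13\kappa Q ,
\end{equation}
and hence $Q\leq27\kappa$. It follows that
\begin{equation}
\int_0^\infty K|f-f_0|^2du\leq2\gamma_1Q\leq\kappa .
\end{equation}
The triangle inequality in $L^2(K\,du)$, with $|f_0|^2\leq\Sigma_*$, gives Eq.~\eqref{eq:Sigmabar}.

\subsection{Absorptive Part Starting Above $3m$}

In this case $h$ vanishes for $u'<\frac54$. For $u\leq\frac34$ put $y=4u/5\leq\frac35$. Then $(u'-u)^{-1}\leq[u'(1-y)]^{-1}$ on the support of $h$, and the derivation of Eq.~\eqref{eq:sumrule} gives $|f|^2\leq\Sigma/(1-y)^2$. Moreover,
\begin{equation}
\frac1{(1-y)^2}=1+2y+\frac{(3-2y)\,y^2}{(1-y)^2}\leq1+2y+\frac{45}{4}y^2 .
\end{equation}
For $x_f\geq23$, the average of the right-hand side with the weight $K$ is less than $1.18$. Adding the contribution of $u>\frac34$ gives Eq.~\eqref{eq:gap}.

\subsection{Arbitrary Spin}

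Rescale each $F_L$ as above, and let $h_L$ be the discontinuity of $f_L$ divided by $2i$. Equation~\eqref{eq:ineq2} holds in each wave with the weight~\eqref{eq:rhoL}. Together with Eq.~\eqref{eq:envL} it gives $\beta^3|h_L|^2\leq U^{1-L}A\,r$. Therefore
\begin{equation}
\begin{gathered}
|f_{L0}|^2\leq U^{1-L}\Sigma_*,\\
\int_0^\infty\frac{|f_L-f_{L0}|^2}{u^{5/2}}\,du\leq4\,U^{1-L}Q .
\end{gathered}
\end{equation}
The role of $|f|^2$ is now played by $\sum_Lu^{L-1}(1+u)^{n_L}|f_L|^2$. This sum is at most $r/\beta^3$, with equality for $u<\frac12$. In that region the sum over $L$ produces a factor of at most $\frac32\sum_L6^{1-L}=\frac95$. Equation~\eqref{eq:Q} is replaced by
\begin{equation}
Q\leq\tfrac83\pi^2\kappa+\tfrac95\big(\tfrac12\kappa\Sigma_*+\tfrac23\kappa Q\big),
\end{equation}
which gives $Q\leq28.2\,\kappa$.

For $u\leq1$ we have $(1+u)\sum_L(u/3)^{L-1}\leq1+2u$. On this interval, the squared norm of the threshold values $f_{L0}$ is thus at most
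\begin{equation}
\Sigma_*\Big(1+\frac{10}{3x_f}\Big)<1.08^2\,\Sigma_* .
\end{equation}
For the differences $f_L-f_{L0}$ we need the supremum of $u^{L+3/2}(1+u)K$ on $u\leq1$. It is at most $\gamma_1+\gamma_2$ for $L=1$ and at most $2\gamma_2$ for $L\geq2$. Since $\sum_{L\geq2}3^{1-L}=\frac12$, their squared norm is at most
\begin{equation}
4Q\,(\gamma_1+2\gamma_2)<1.65^2\,\kappa .
\end{equation}
The triangle inequality and the bound on the region $u>1$ give Eq.~\eqref{eq:Sigmabarj}.

\section{Kinematics for Arbitrary Spin}
\label{app:kin}

Let the two particles have momenta $(E,0,0,\pm p)$, with $E=m\cosh\xi$ and $p=m\sinh\xi$, and spin projections $\lambda_1,\lambda_2$ along $z$. For $L=S$ the Clebsch--Gordan coefficient $\langle L0;S0|10\rangle$ vanishes. Only transverse polarisations of $B$ contribute, and it suffices to take $\lambda_1+\lambda_2=1$.

Describe each particle by a wave function in the $(j,0)$ representation. The matrix element of $B$ is then
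\begin{equation}
\mathcal T_{\lambda_1\lambda_2}=e^{(\lambda_1-\lambda_2)\xi}\,\mathcal M_{\lambda_1\lambda_2}(E,p).
\end{equation}
The covariant function $\mathcal M$ is a sum of polynomials in the momenta multiplied by analytic functions of $s$~\cite{Hepp}. It has no pole at $s=0$. Indeed, the vertex of a self-conjugate particle has the form $(q^2g^{\mu\nu}-q^\mu q^\nu)\mathcal J_\nu$~\cite{Boudjema,Choi}, and the factor $q^2$ cancels the pole of the propagator. Since $\lambda_1-\lambda_2=2\lambda_1-1$ is an integer and $e^{\pm\xi}=(E\pm p)/m$, the prefactor is also a polynomial.

A complex boost of rapidity $i\pi$ along $z$ sends $(E,p)$ to $(-E,-p)$ and leaves the transverse polarisation unchanged. By covariance it multiplies $\mathcal M$ by $e^{\pm i\pi(\lambda_1+\lambda_2)}=-1$. The prefactor is multiplied by $(-1)^{2j-1}$. Hence
\begin{equation}
\label{eq:parity}
\mathcal T(-E,-p)=(-1)^{2j}\,\mathcal T(E,p).
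\end{equation}

The partial wave $\mathcal T_L$ is the projection of $\mathcal T$ on total spin $S=L$, a linear combination with constant coefficients. It has parity $(-1)^L$ in $p$. Each of its polynomial structures vanishes as $p^L$ at $E=m$, and by Eq.~\eqref{eq:parity} also at $E=-m$. After division by $p^L$, each structure is therefore a polynomial in $E$ of parity $(-1)^{2j+L}$. We conclude that
\begin{equation}
\mathcal T_L\propto p^LE^{n_L}F_L(s),\qquad n_L=(2j+L)\bmod2,
\end{equation}
with $F_L$ free of kinematic singularities. The contribution to $\rho$ is proportional to $\beta|\mathcal T_L|^2$. Using $p^2=m^2u$ and $E^2=m^2(1+u)$, and absorbing a constant into $F_L$, we obtain Eq.~\eqref{eq:rhoL}. For $j=\frac12$ and $j=1$ these factors reproduce the energy dependence of Eqs.~(3.1) and (3.2) of Ref.~\cite{Choi}.

\begin{thebibliography}{99}
\bibitem{Zeldovich} Ya.~B.~Zel'dovich, Sov. Phys. JETP {\bf 6}, 1184 (1958).
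\bibitem{Pospelov} M.~Pospelov and T.~ter Veldhuis, Phys. Lett. B {\bf 480}, 181 (2000).
\bibitem{Ho} C.~M.~Ho and R.~J.~Scherrer, Phys. Lett. B {\bf 722}, 341 (2013).
\bibitem{Bose} D.~Bose, D.~Chowdhury, P.~Mondal and T.~S.~Ray, arXiv:2312.05131.
\bibitem{Arina} C.~Arina, A.~Cheek, K.~Mimasu and L.~Pagani, arXiv:2005.12789.
\bibitem{Ibarra} A.~Ibarra, M.~Reichard and G.~Tomar, JCAP {\bf 02}, 072 (2025), arXiv:2408.15760.
\bibitem{Adams} D.~K.~Adams, J.~Barron and M.~H.~McDuffie, arXiv:2610.20751.
\bibitem{Choi} S.~Y.~Choi, J.~Jeong, D.~W.~Kang and S.~Shin, arXiv:2401.02855.
\bibitem{Bera} S.~Bera, S.~Maharana and P.~Mondal, arXiv:2611.15957.
\bibitem{LZ} LZ Collaboration, arXiv:2609.02823.
\bibitem{Kahlhoefer} F.~Kahlhoefer, K.~Schmidt-Hoberg, T.~Schwetz and S.~Vogl, arXiv:1510.02110.
\bibitem{Chu} X.~Chu, J.~Pradler and L.~Semmelrock, Phys. Rev. D {\bf 99}, 015040 (2019).
\bibitem{Barbieri} R.~Barbieri, A.~Pomarol, R.~Rattazzi and A.~Strumia, Nucl. Phys. B {\bf 703}, 127 (2004).
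\bibitem{Drell} S.~D.~Drell and F.~Zachariasen, Phys. Rev. {\bf 119}, 463 (1960); S.~D.~Drell, A.~C.~Finn and A.~C.~Hearn, Phys. Rev. {\bf 136}, B1439 (1964).
\bibitem{Okubo} N.~N.~Meiman, Sov. Phys. JETP {\bf 17}, 830 (1963); S.~Okubo, Phys. Rev. D {\bf 3}, 2807 (1971).
\bibitem{Cacciapaglia} G.~Cacciapaglia, C.~Cs\'aki, G.~Marandella and A.~Strumia, Phys. Rev. D {\bf 74}, 033011 (2006).
\bibitem{McCullough} M.~McCullough, M.~Riembau and L.~Ricci, arXiv:2312.03834.
\bibitem{Kamada} A.~Kamada, T.~Kuwahara and A.~Patel, arXiv:2303.17961.
\bibitem{Gondolo} P.~Gondolo and G.~Gelmini, Nucl. Phys. B {\bf 360}, 145 (1991).
\bibitem{Planck} Planck Collaboration, Astron. Astrophys. {\bf 641}, A6 (2020).
\bibitem{Falkowski} A.~Falkowski and K.~Mimouni, JHEP {\bf 02}, 086 (2016), arXiv:1511.07434.
\bibitem{Farina} M.~Farina, G.~Panico, D.~Pappadopulo, J.~T.~Ruderman, R.~Torre and A.~Wulzer, arXiv:1609.08157.
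\bibitem{Boudjema} F.~Boudjema, C.~Hamzaoui, V.~Rahal and H.~C.~Ren, Phys. Rev. Lett. {\bf 62}, 852 (1989).
\bibitem{CMS} CMS Collaboration, arXiv:2610.04782.
\bibitem{Hepp} K.~Hepp, Helv. Phys. Acta {\bf 37}, 55 (1964).
\end{thebibliography}

\end{document}
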